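\documentclass[12pt,a4paper,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\id}{\mathrm{id}}

\title{Luttinger surgery on branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auroux's uniqueness question on Luttinger surgery is known to have a negative answer. We prove that the answer becomes positive, for all closed integral symplectic four-manifolds, after passing to double covers branched along symplectic surfaces of high degree. For simply connected manifolds no surgery is needed: after two blowups, the covers are symplectic deformation equivalent, and in particular diffeomorphic. It follows that every closed symplectic four-manifold with rational class has a blowup with a double branched cover that is Luttinger equivalent to a projective surface. Every simply connected one has a blowup that is the quotient of a projective surface by a smooth involution.
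\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Auroux's question}

A simple closed curve on a Lagrangian torus determines a way of cutting out a neighborhood of the torus and gluing it back symplectically. This is Luttinger surgery \cite{Lut,ADK}. It can alter the fundamental group and the smooth structure of a closed symplectic four-manifold $(X,\omega)$, but it preserves the four numbers
\[\mathcal A(X,\omega)=\bigl(c_1^2,\ c_2,\ c_1\cdot[\omega],\ [\omega]^2\bigr).\]
Following \cite{DHN}, we call them the \textbf{Auroux data}. Two symplectic manifolds are \textbf{Luttinger equivalent} if they are joined by finitely many such surgeries and symplectomorphisms. All manifolds denoted by $X$ or $M$ are closed and connected.

\begin{question}[Auroux \cite{AurQ}]\label{q:Auroux}
Are any two integral symplectic four-manifolds with the same Auroux data Luttinger equivalent?
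\end{question}

A positive answer would reduce much of symplectic four-manifold topology to complex surfaces and a single surgery. The evidence came from branched covers: Moishezon's examples \cite{ADK} and a pair of Horikawa surfaces \cite{AurH}. However, Iida \cite{Iida} found a simply connected counterexample, detected by the Kodaira dimension. Dai--Hao--Ning \cite{DHN} found others, some of them minimal. Looking for a way to salvage the question, they studied surgery along Lagrangian Klein bottles, and showed that one set of numerical data can still carry several, or even infinitely many, equivalence classes.

\subsection{Passing to a branched cover}

We give a version of Question \ref{q:Auroux} that holds without exception. Fix an integer $r\geq2$; the main case is $r=2$. An $r$-fold cyclic cover $\pi:M\to X$ branched along a symplectic surface has a natural symplectic form in the class $\pi^*[\omega]$, recalled in Section \ref{sec:cyclic}.

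\begin{theorem}\label{thm:Luttinger}
Let $(X_1,\omega_1)$ and $(X_2,\omega_2)$ be integral symplectic four-manifolds with the same Auroux data. Let $k$ be a sufficiently large even integer. For all sufficiently large $N$, there are connected symplectic surfaces $B_i\subset X_i$ dual to $rNk[\omega_i]$ with Luttinger equivalent $r$-fold cyclic covers $M_1$ and $M_2$. More precisely, each $M_i$ contains a collection of disjoint Lagrangian tori such that the two surgered manifolds are symplectomorphic.

Conversely, if $r$-fold cyclic covers branched along surfaces dual to $rd[\omega_i]$ are Luttinger equivalent for some $d$, then the Auroux data of $X_1$ and $X_2$ agree.
\end{theorem}

The surface $B_i$ is simply the smoothing of $rN$ members of a Lefschetz pencil. In the simply connected case, two blowups make all the surgeries unnecessary. We write $e,e'$ for the classes dual to the two exceptional spheres.

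\begin{theorem}\label{thm:simply}
In Theorem \ref{thm:Luttinger}, suppose that $X_1$ and $X_2$ are simply connected. Let $X_i''$ be a small symplectic blowup of $X_i$ at two points. For all sufficiently large $N$, there are connected symplectic surfaces in $X_i''$ dual to $rN\bigl(2k[\omega_i]-2e-e'\bigr)$ whose $r$-fold cyclic covers are symplectic deformation equivalent. In particular, the covers are diffeomorphic.
\end{theorem}

Thus the smooth type of these covers depends on four integers only, however exotic the smooth structures of the $X_i$ may be. If $X_i$ is projective and $\omega_i$ is K\"ahler, the covers in both theorems can be taken to be the ordinary holomorphic ones (Lemma \ref{lem:holomorphic}).

\begin{example}
Iida's pair consists of a rational surface and a blowup of a surface of general type. By Theorem \ref{thm:simply}, their two-point blowups have diffeomorphic double covers. The same holds for any two simply connected surfaces with ample canonical bundle and equal Chern numbers, and in that case both covers are algebraic. Theorem \ref{thm:Luttinger} applies to all the examples of \cite{DHN}, and to any two fake projective planes with their canonical forms.
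\end{example}

Blowups can be used to match Auroux data. This leads to a statement about a single manifold, which realizes the hope behind Question \ref{q:Auroux} up to blowups and a double cover.

\begin{theorem}\label{thm:projective}
Let $(X,\omega)$ be a symplectic four-manifold with $[\omega]$ rational.
\begin{enumerate}[nosep]
\item Some symplectic blowup of $X$ has a double branched cover that is Luttinger equivalent to a projective surface with a K\"ahler form.
\item If $X$ is simply connected, some symplectic blowup of $X$ has a double branched cover that is symplectic deformation equivalent to a projective surface. This blowup is therefore the quotient of a projective surface by a smooth involution.
\end{enumerate}
\end{theorem}

We also obtain a symplectic counterpart of Wall's stabilization theorem \cite{Wall}.

\begin{corollary}\label{cor:Wall}
Any two simply connected symplectic four-manifolds with the same $b_2^+$ have blowups with diffeomorphic symplectic double branched covers.
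\end{corollary}

The closest earlier result is Auroux's stable classification \cite{AurS}. It says that manifolds with equal Auroux data become symplectomorphic after blowups and sums with auxiliary Lefschetz fibrations. Those sums add vanishing cycles that erase the fundamental group. A cyclic cover adds no new vanishing cycles to the pencil, only product handles to its base. We compare these handles by a bordism argument, of the kind used for finite group actions by Livingston \cite{Liv} and Dunfield--Thurston \cite{DT}.

Theorem \ref{thm:simply} rests on the principle that regluing by an element of a monodromy group changes nothing. Catanese--Wajnryb \cite{CW} used it for certain bidouble covers of the quadric. The Horikawa surfaces were recently shown to be diffeomorphic, and even symplectomorphic, in \cite{AKat,AAK}. Those results concern specific families. Our monodromy computation borrows the use of surface braids and tacnodes from the work of Banerjee--Salter on algebraic linear systems \cite{BS}, although we do not use their theorems.

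We do not settle Question \ref{q:Auroux} itself for minimal simply connected manifolds. We also give no effective bound for $N$.

\medskip
\noindent
{\bf Organization of the paper.}
Section \ref{sec:covers} describes the covers as Lefschetz fibrations with caps, and shows that their symplectic forms are determined by monodromy. Section \ref{sec:surgery} proves Theorem \ref{thm:Luttinger}. Section \ref{sec:simply} contains the monodromy computation and the proof of Theorem \ref{thm:simply}. Section \ref{sec:projective} proves Theorem \ref{thm:projective} and Corollary \ref{cor:Wall}.

\section{Branched covers as Lefschetz fibrations}\label{sec:covers}

Throughout, $F$ is a compact oriented surface of large genus $g$ with $n\geq3$ boundary circles, and $\Sigma$ is the closed surface obtained by capping them. We write $F_0\subset F$ for the complement of a collar and $G=\Mod(F)$ for the mapping class group fixing the boundary. A curve in $F$ is \emph{nonseparating} if it is so in $\Sigma$. The group $G$ is generated by finitely many Dehn twists about nonseparating curves, and it acts transitively on such curves \cite{FM}.

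\subsection{Symplectic cyclic covers}\label{sec:cyclic}

Suppose that a symplectic surface $B\subset(X,\omega)$ is the zero set of a transverse section $s$ of $\mathcal L^{\otimes r}$. The cyclic cover $\pi:M\to X$ is defined by $y^r=s$ in the total space of $\mathcal L$. Let $\theta$ be a one-form on $M$ that vanishes at the points of the ramification surface, with $d\theta$ positive on $\ker d\pi$ at those points. Then
\begin{equation}\label{eq:form}
\omega_M=\pi^*\omega+\delta\,d\theta
\end{equation}
is symplectic for small $\delta>0$; see \cite{Gom98,Aur00}. The possible $\theta$ form a convex set, so $\omega_M$ is well defined up to isotopy. A path of pairs $(\omega,B)$ gives a deformation of $\omega_M$, and an isotopy if $[\omega]$ is constant. When $\omega$ is K\"ahler and $B$ is holomorphic, $\omega_M$ can be chosen K\"ahler. If $c_1(\mathcal L)=d[\omega]$, then
\begin{equation}\label{eq:numbers}
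\begin{aligned}
{[\omega_M]}&=\pi^*[\omega],\qquad c_1(M)=\pi^*\bigl(c_1(X)-(r-1)d[\omega]\bigr),\\
c_2(M)&=rc_2(X)-(r-1)\bigl(rd\,c_1(X)\cdot[\omega]-r^2d^2[\omega]^2\bigr).
\end{aligned}
\end{equation}

\subsection{Capped fibrations}

\begin{definition}
A \textbf{capped fibration} is an oriented four-manifold $M=E\cup P$ with the following data.
\begin{enumerate}[nosep]
\item A Lefschetz fibration $f:E\to C$ with fiber $F$ and nonseparating vanishing cycles, over a closed surface $C$ with an area form $\sigma$.
\item A symplectic form $\omega_P$ on the \textbf{cap} $P$.
\item An identification $E\cap P=[\mu_0,\mu_1]\times Y$, with $0<\mu_0<\mu_1$, $\partial E=\{\mu_0\}\times Y$ and $\partial P=\{\mu_1\}\times Y$. Here $Y$ is a union of $n$ principal $\mathbb R/\ZZ$-bundles over $C$, with a connection form $\alpha$ of curvature $\sigma$. On this collar, $f$ is the bundle projection and $\omega_P=d(\mu\alpha)$.
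\end{enumerate}
The cap is \textbf{exact} if $\mu\alpha$ extends to a primitive of $\omega_P$.
\end{definition}

Choose a nondecreasing function $\rho(\mu)$ that is $0$ near $\mu_0$ and $1$ near $\mu_1$. Define a closed form $\eta$ on $M$ to be $0$ on $P\setminus E$, $d(\rho\alpha)$ on the collar, and $f^*\sigma$ on $E\setminus P$.

We call a closed two-form \textbf{fibered} if it is positive on the fibers of $f$, tames the complex structure of the standard charts at the critical points, and equals $c\,\omega_P$ on $P$ for some constant $c>0$. We call it \textbf{balanced} if it is cohomologous to $\eta$. The next two lemmas adapt the Thurston--Gompf argument \cite{Gom04}.

\begin{lemma}\label{lem:existence}
There is a fibered form that equals $\eta+d\lambda$ on $E$ for a one-form $\lambda$. If the cap is exact, this form is balanced. For any fibered form $\xi$, the form $\xi+K\eta$ is symplectic for large $K$. If $\xi$ is symplectic, this holds for all $K\geq0$.
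\end{lemma}

\begin{proof}
Take $c<1/\mu_1$ and put $\lambda=(c\mu-\rho)\alpha$ on the collar, so that $\eta+d\lambda=c\,\omega_P$ there. The integral of $\lambda$ over the boundary of the part of a fiber outside $P$ is $n(1-c\mu_1)>0$. Hence $\lambda$ extends over that part with positive differential. On a singular fiber, we may also require it to be the standard primitive of the Euclidean form near the node. Extend these forms to neighborhoods of the fibers. Patch them by a partition of unity on $C$ that is locally constant near the critical values. The form equal to $\eta+d\lambda$ on $E$ and to $c\,\omega_P$ on $P$ is fibered. If the cap is exact, $\lambda$ extends over $P$ as a primitive of $c\,\omega_P-\eta$.

Now let $\xi$ be any fibered form. Then $\xi+K\eta$ equals $c\,\omega_P$ on $P\setminus E$ and $d\bigl((c\mu+K\rho)\alpha\bigr)$ on the collar, and both are symplectic. Near the critical points it tames the complex structure. Elsewhere its square is $\xi^2+2K\xi\wedge\eta$, and $\xi\wedge\eta>0$.
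\end{proof}

An isotopy $\psi_s$ of $C$ moves the critical values without affecting the cap. Namely, replace $f$ by $f_s=\psi_{s\kappa}\circ f$, where the cutoff $\kappa$ rises from $0$ to $1$ as a function of the collar coordinate just outside $P$. Two capped fibrations with the same base and cap are \textbf{equivalent} if, after such a move, they are isomorphic over $\id_C$ by a map that is the identity on $P$ and matches the charts at the critical points.

We recognize equivalences by the classification of Lefschetz fibrations through their monodromy \cite[Chapter 8]{GS}. Suppose two capped fibrations are identified except over a subsurface of $C$ with nonempty boundary. Trivializing $Y$ over this subsurface gives two monodromy homomorphisms to $G$. If they differ by a diffeomorphism of the subsurface that is isotopic to the identity relative to the boundary once the critical values are forgotten, then the fibrations are equivalent.

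\begin{lemma}\label{lem:uniqueness}
Fibered symplectic forms on equivalent capped fibrations are deformation equivalent. If the cap is exact and both forms are balanced, they are symplectomorphic.
\end{lemma}

\begin{proof}
We may assume that the forms $\xi_0,\xi_1$ live on one manifold and are fibered for the two ends of a family $f_s$. The corresponding forms $\eta_s$ are cohomologous. Being fibered for $f_s$ is a convex condition, and it is open in $s$. By Lemma \ref{lem:existence} and a partition of unity in $s$, there is a path $\xi_s$ from $\xi_0$ to $\xi_1$ with $\xi_s$ fibered for $f_s$. For large $K$, all the forms $\xi_s+K\eta_s$ are symplectic. At the two ends we can decrease $K$ to zero through symplectic forms. Under the additional hypotheses, every $\xi_s$ can be chosen balanced. Dividing by $1+K$ then gives a path of cohomologous forms, and Moser's theorem applies.
\end{proof}

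\subsection{A normal form for pencils}\label{sec:pencil}

Let $(X,\omega)$ be integral. For large $k$, Donaldson \cite{Don} constructs a Lefschetz pencil $f:X\dashrightarrow\CP^1$ with symplectic fibers dual to $k[\omega]$. In the complex charts at its base points and critical points, $\omega$ is a positive $(1,1)$-form at the origin. For large even $k$, all fibers can be taken irreducible \cite[Theorem 3.10]{Smi}, \cite{AK}. We use no other property of the pencil. Its genus $g$, its number $n$ of base points and its number $\ell$ of critical points satisfy
\begin{equation}\label{eq:pencil}
n=k^2[\omega]^2,\qquad 2g-2=n-k\,c_1\cdot[\omega],\qquad \ell=c_2+n+4g-4.
\end{equation}

Replace $\omega$ by $k\omega$. Choose the coordinate $t$ on $\CP^1$ so that $\Delta=\{|t|\leq2\}$ contains no critical value, and let $D$ be the complementary closed disk. Near each base point $p_j$ we have $t=z_2/z_1$. After an isotopy through forms taming the complex structure of the chart, $\omega$ is standard near $p_j$ \cite[Proposition 5.5.A]{MP}.

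Now $X$ is a capped fibration over $\CP^1$. Its cap is a union of $n$ small balls and is exact; here $\mu=\pi|z|^2$ and $\alpha$ is the Hopf connection. The form $\omega$ is fibered. It is balanced because $\eta$ is dual to the fiber.

Trivialize $E$ over $\Delta$ as $F\times\Delta$, using a fixed trivialization of the Hopf bundle on the collar. In Lemma \ref{lem:existence}, we can choose $\lambda$ to be pulled back from $F_0$ on $F_0\times\Delta$. By the proof of Lemma \ref{lem:uniqueness}, $\omega$ is isotopic to $\eta+d\lambda/(1+K)$. After shrinking the balls, rescaling the charts and renaming $\lambda$, we may therefore assume that $\omega$ is fibered, standard on the balls, and
\begin{equation}\label{eq:normal}
\omega=\eta+d\lambda\ \text{ on }X,\qquad \lambda=\lambda_F\ \text{ on }F_0\times\Delta,
\end{equation}
for a one-form $\lambda_F$ on $F_0$. All the forms used in these isotopies are positive on the fibers and tame the complex structure near the base points.

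\subsection{The covers}\label{sec:thecovers}

We call the components of $P\setminus E$ the \emph{inner balls}. Let $X^+$ be either $X$ or a symplectic blowup of $X$ inside the inner balls. Consider a cyclic cover $\pi:M\to X^+$, branched along a symplectic surface $B$, whose defining line bundle and section are pulled back from $\CP^1$ over $E$. Assume that $B\cap E$ is a nonempty union of fibers over interior points of $\Delta$.

Then $\pi^{-1}(E)$ is the pullback of $E$ under a cyclic cover $C\to\CP^1$. The preimage of $D$ consists of $r$ disks $D_1,\dots,D_r$. Over the preimage $C_\Delta$ of $\Delta$, the fibration is the product $F\times C_\Delta$.

\begin{lemma}\label{lem:cover}
The manifold $M$ is a capped fibration over $C$. The form \eqref{eq:form} can be chosen fibered and equal to $\sigma+d\lambda_F$ on $F_0\times C_\Delta$. If $X^+=X$, then the cap is exact and $\omega_M-\eta$ has a primitive equal to $\lambda_F$ on $F_0\times C_\Delta$.
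\end{lemma}

\begin{proof}
Choose a one-form $\beta$ on $C$, supported near the ramification points and vanishing at them, with $d\beta>0$ at those points. Choose a positive function $\nu$ on $E$ equal to $\mu$ on the collar and to $1$ on $F_0\times\Delta$. Put $\theta=\nu\beta$ on $\pi^{-1}(E)$, and extend $\theta$ over the cap, keeping it supported near the ramification surface.

On the collar, $\omega_M=d\bigl(\mu(\pi^*\alpha+\delta\beta)\bigr)$. So we take $\pi^*\alpha+\delta\beta$ as the connection form of $M$, and its curvature as $\sigma$. This is an area form for small $\delta$. Since $d\theta$ vanishes on the fibers, $\omega_M$ is fibered. It has the stated product form by \eqref{eq:normal}. If $X^+=X$, then $\pi^*(\mu\alpha)+\delta\theta$ is the required primitive on the cap. A primitive of $\omega_M-\eta$ is $\pi^*\lambda+\delta(\theta-\rho\beta)$, where $\rho$ is extended by $0$ and $1$ beyond the collar.
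\end{proof}

Suppose that $X_1$ and $X_2$ have the same Auroux data, and use the same $k$ for both. By \eqref{eq:pencil}, their pencils have the same $g,n,\ell$. We can use balls of the same size, the same branch values, the same blowups and surfaces inside the balls, and the same $\theta$ on the cap and $\delta$. We then say that $M_1$ and $M_2$ are \textbf{parallel covers}. They have the same base and the same cap, and their fibrations are identified over $C_\Delta$.

\section{Luttinger surgery on the covers}\label{sec:surgery}

\subsection{Twisting along a curve in the base}

Let $a\subset C_\Delta$ be a cooriented simple closed curve and let $\varphi\in G$. To \textbf{twist along $a$ by $\varphi$} is to cut $M$ along $F\times a$ and reglue by $\varphi\times\id$, using a representative supported in $F_0$. The result is a capped fibration with the same base and cap. Twists along disjoint curves can be performed simultaneously.

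\begin{lemma}\label{lem:twist}
Let $M$ be as in Lemma \ref{lem:cover}. Twisting along disjoint curves in $C_\Delta$ can be realized by Luttinger surgeries along disjoint Lagrangian tori. The resulting symplectic form is fibered. If $X^+=X$, it can be taken balanced.
\end{lemma}

\begin{proof}
Factor each $\varphi$ into Dehn twists about nonseparating curves, and use one parallel copy of $a$ for each factor. Regluing by a symplectic Dehn twist $\tau_\gamma^{\pm1}$ is the Luttinger surgery along $\gamma\times a$ in the direction of $\gamma$ \cite[\S2.1]{ADK}. The new form is clearly fibered.

For the last assertion, rotate an annulus that crosses $\gamma$ once. This symplectic isotopy of $F_0$ changes $\int_\gamma\lambda_F$ at a constant nonzero rate, so we may assume that the integral vanishes. Near $\gamma$ we then have coordinates in which $\lambda_F-p\,d\vartheta$ is exact. Take $\tau_\gamma(p,\vartheta)=(p,\vartheta+\chi(p))$ with $\int p\chi'(p)\,dp=0$. Then $\tau_\gamma^*\lambda_F-\lambda_F$ is the differential of a function supported near $\gamma$. After adding the differential of a cutoff of this function on one side of the cut, the primitive of $\omega_M-\eta$ descends to the reglued manifold.
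\end{proof}

\subsection{The bordism argument}

We need the following theorem of Harer \cite{Har83,Har85}, together with Meyer's computation of the signature class \cite{Mey}; see also \cite{KS}. For large $g$, capping the boundary induces an isomorphism $H_2(G;\ZZ)\cong H_2(\Mod(\Sigma);\ZZ)\cong\ZZ$, and the signature of surface bundles is injective on this group.

\begin{proposition}\label{prop:bordism}
Let $X_1$ and $X_2$ have the same Auroux data. There is an integer $h$, depending only on their pencils, with the following property. Let $M_1,M_2$ be parallel covers, and let $C_0\subset C_\Delta$ be a connected subsurface of genus at least $rh$. Then $M_1$ and $M_2$ become equivalent after each is twisted along a suitable collection of disjoint curves in the interior of $C_0$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1. A three-manifold.}
Remove small disks around the critical values of the pencil on $X_i$ from $D$, obtaining a surface $D^{(i)}$. With $Y$ trivialized over $D$, the $F$-bundle over $D^{(i)}$ is classified by a map to $K(G,1)$. The two bundles are identified over the outer boundary. Around each of the $\ell$ inner boundary circles, the monodromy is a positive twist about a nonseparating curve, and all such twists are conjugate. We can therefore glue $D^{(1)}$ to $-D^{(2)}$ along their entire boundaries and obtain an $F$-bundle over a closed surface $S$.

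Cap off its fibers. The resulting $\Sigma$-bundle is a union of two pieces. The $i$th piece is obtained from $X_i\#n\overline{\CP}{}^2$ by removing $\Sigma\times\Delta$ and $\ell$ neighborhoods of irreducible singular fibers. By Novikov additivity, the bundle has signature $\operatorname{sign}X_1-\operatorname{sign}X_2=0$.

Hence $S$ represents zero in $H_2(G;\ZZ)$, which is the second oriented bordism group of $K(G,1)$. So the bundle extends over a compact connected oriented three-manifold $W$ with $\partial W=S$.

\smallskip
\noindent{\bf Step 2. A middle surface.}
View $W$ as a cobordism from $D^{(1)}$ to $D^{(2)}$ that is a product along the boundary. Choose a handle decomposition with $h$ one-handles followed by $h$ two-handles, and let $Z$ be the surface between them.

Seen from below, $Z$ is $D^{(1)}$ with $h$ tubes attached. We can slide their feet into a small disk at the outer boundary, so that $Z$ is the boundary sum $D^{(1)}\natural H$, where $H$ has genus $h$ and one boundary circle. The bundle is trivial over each one-handle. Therefore the bundle over $Z$ is the original one on $D^{(1)}$, and on $H$ it is the product twisted along the $h$ belt circles. Seen from above, $Z$ is $D^{(2)}\natural H$, and the same description holds.

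Fill in the singular fibers. The two descriptions give a diffeomorphism $\psi$ of $D\natural H$, fixed on the boundary, that carries the monodromy of one twisted fibration to that of the other.

\smallskip
\noindent{\bf Step 3. Removing $\psi$.}
If the critical values are forgotten, $\psi$ is isotopic relative to the boundary to a diffeomorphism $\psi_0$ supported in $H$. Pull the second twisted fibration back by $\psi_0$. This leaves the part over $D$ unchanged, and only replaces the twisting curves by other disjoint curves in $H$. We may thus assume that $\psi$ is isotopic to the identity once the critical values are forgotten.

Finally, choose $r$ disjoint copies of $H$ in the interior of $C_0$, and join them to $D_1,\dots,D_r$ by disjoint bands in $C_\Delta$. Apply the above to each of the $r$ resulting subsurfaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Luttinger}]
Put $m=rN$. Let $B_i$ consist of the fibers over $t^m=1$ outside the inner balls. In each inner ball, let it be given by
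\begin{equation}\label{eq:branch}
z_2^m-z_1^m=\varepsilon\chi(|z|),
\end{equation}
where $\chi$ is a cutoff equal to $1$ near the origin. For small $\varepsilon>0$, this is a connected symplectic surface dual to $mk[\omega_i]$. It is the zero set of a section of $\mathcal O(N\Sigma)^{\otimes r}$ that is pulled back from $\CP^1$ over $E$. We obtain parallel covers $M_1,M_2$ with exact cap.

The genus of $C_\Delta$ is $(r-1)(m-2)/2$, so Proposition \ref{prop:bordism} applies for large $N$. By Lemma \ref{lem:twist}, the twists are realized by Luttinger surgeries along disjoint tori and give balanced fibered forms. By Lemma \ref{lem:uniqueness}, the two results are symplectomorphic.

Conversely, \eqref{eq:numbers} shows that $r$, $d$ and the Auroux data of the cover determine in turn $[\omega]^2$, $c_1\cdot[\omega]$, $c_1^2$ and $c_2$ of the base.
\end{proof}

\section{Covers of simply connected manifolds}\label{sec:simply}

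In this section $X$ is simply connected and carries a pencil in the normal form of Section \ref{sec:pencil}. We identify $\Sigma$ with the fiber over $t=0$. We will choose the branch surface so that no twist changes the deformation class of the cover.

\subsection{The monodromy of a doubled fiber}

Take the two fibers over $t=0$ and $t=1$. Blow up their intersection point $p_1$, and smooth their other intersection points $p_2,\dots,p_n$, working inside the inner balls. This gives a symplectic surface $\Sigma'$ in the blowup $X'$. It is the union of two sheets joined along $n-1$ necks. The sheet $S$ coming from $t=0$ is $\Sigma$ with disks around $p_2,\dots,p_n$ removed, and it contains $F_0$.

\begin{definition}
Let $T$ be a symplectic surface in a symplectic four-manifold with form $\omega$. A diffeomorphism $\Phi$ preserving $T$ is \textbf{admissible} if $\omega$ and $\Phi^*\omega$ are joined by a path of symplectic forms that are all positive on $T$.
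\end{definition}

Admissible diffeomorphisms form a group, closed under isotopies preserving $T$. They are the monodromies of families of symplectic pairs over the circle. Small blowups can be performed in such families. So can the smoothing of double points that are holomorphic in a chart whose complex structure is tamed. Shrinking a blowup or a smoothing is itself a deformation, so the sizes play no role.

\begin{proposition}\label{prop:monodromy}
For every nonseparating curve $\gamma\subset F_0$, the Dehn twist $t_\gamma\in\Mod(\Sigma')$ is induced by an admissible diffeomorphism of $(X',\Sigma')$.
\end{proposition}

\begin{proof}
Let $\mathcal E\subset\Mod(\Sigma')$ be the group of classes induced by admissible diffeomorphisms. Let $\mathcal E_S\subset\Mod(S)$ consist of the classes whose extension by the identity lies in $\mathcal E$.

\smallskip
\noindent{\bf Step 1. Four kinds of families.}

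(a) Rotating the smoothing parameter at a double point gives the Dehn twist about that neck. So $\mathcal E_S$ contains the boundary twists of $S$. We work modulo these twists, and view $\mathcal E_S$ in the pure mapping class group of $(\Sigma;p_2,\dots,p_n)$.

(b) Move the fiber $t=0$ around a critical value, keeping the fiber $t=1$ fixed. This shows that $\mathcal E_S$ contains the twists about a full set $\gamma_1,\dots,\gamma_\ell$ of vanishing cycles of the pencil. Recall that
\begin{equation}\label{eq:pi1}
\pi_1(\Sigma)/\langle\!\langle\gamma_1,\dots,\gamma_\ell\rangle\!\rangle=\pi_1(X)=1.
\end{equation}

(c) Move the second fiber close to the first, so that it is the graph of a small section $s$ of the normal bundle of $\Sigma$ with zeros $p_1,\dots,p_n$. Any other small section, holomorphic near its zeros and vanishing simply there, also has a symplectic graph. A pure braid of the $n$ zeros lifts to a path of such sections from $s$ to $us$, where $u:\Sigma\to\CC^*$. Up to sign, the class of $u$ in $H^1(\Sigma;\ZZ)$ is dual to the sum of the homology classes of the strands. If this sum is zero, the braid lifts to a loop of sections.

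Let $\mathcal P$ be the pure braid group of $p_2,\dots,p_n$ in $\Sigma$. Any element of $\mathcal P$ can be completed by a motion of $p_1$ to a braid whose sum is zero. Blowing up and smoothing along the corresponding loop gives an element of $\mathcal E$ that preserves $S$ and acts on it by the given element of $\mathcal P$. The motion of $p_1$ is invisible because $S$ has no hole at $p_1$. We conclude that \emph{$\mathcal P$ normalizes $\mathcal E_S$}.

(d) Let $\zeta$ be an embedded arc from $p_2$ to $p_3$, avoiding the other $p_j$. Bring these two zeros together along $\zeta$. The two sheets then form a tacnode $w(w-x^2)=0$. Its Milnor fiber lies in $\Sigma'$ and contains a chain of three vanishing cycles. The outer two are the necks at $p_2$ and $p_3$. The middle one, $v$, meets $S$ in a single arc following $\zeta$. Small deformations of the singularity can be cut off through symplectic surfaces, so $t_v\in\mathcal E$.

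\smallskip
\noindent{\bf Step 2. The group $\mathcal E_S$ contains $\mathcal P$.}
Identify $\Pi=\pi_1(\Sigma\setminus\{p_3,\dots,p_n\},p_2)$ with the group of point-pushing maps of $p_2$. By (c), $\Pi_0=\Pi\cap\mathcal E_S$ is normal in $\Pi$ and invariant under $\mathcal P$.

Since $\gamma_j$ is nonseparating, there is a loop $x\in\Pi$ crossing it once. By (b) and (c), the commutator of $t_{\gamma_j}$ with the push along $x$ lies in $\mathcal E_S$. This commutator is the push along $t_{\gamma_j}(x)x^{-1}$, which is conjugate to $\gamma_j^{\pm1}$. Hence $\Pi_0$ contains the conjugacy classes of all the $\gamma_j$.

For $j\geq3$, pushing $p_j$ once across $\gamma_1$ changes $\gamma_1$ into its band sum with a small loop around $p_j$. Both curves lie in $\Pi_0$, so the small loop does too. Thus $\Pi/\Pi_0$ is a quotient of the group in \eqref{eq:pi1}, and $\Pi_0=\Pi$. The same argument applies to each of $p_3,\dots,p_n$. These pushes generate $\mathcal P$.

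\smallskip
\noindent{\bf Step 3. The twist about $\gamma$.}
Choose the arc $\zeta$ in (d) to cross $\gamma$ exactly once. The group $\mathcal P$ acts transitively on isotopy classes of embedded arcs from $p_2$ to $p_3$ avoiding the other marked points. By Step 2 and (a), some $b\in\mathcal E_S$ therefore satisfies $b(v)=t_\gamma(v)$. The curves $v$ and $\gamma$ meet once, so
\[t_vb(v)=t_vt_\gamma(v)=\gamma.\]
Hence $t_\gamma$ is the conjugate of $t_v$ by $t_vb\in\mathcal E$.
\end{proof}

\subsection{The second blowup}

Blow up a point $q$ of $\Sigma'$ in the inner ball at $p_2$. We obtain $(X'',\omega'')$ and a symplectic surface $\Sigma''$. In terms of the original form $\omega$, it is dual to $2k[\omega]-2e-e'$. The purpose of this blowup is to control the normal bundle.

Let $\tau$ be a symplectic Dehn twist about a nonseparating curve in $F_0$. Let $\widehat\tau$ be the germ along $\Sigma''$ that equals $\tau\times\id$ near $F_0\times\{0\}$ and the identity elsewhere. It preserves $\omega''$ by \eqref{eq:normal}.

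\begin{lemma}\label{lem:extension}
The germ $\widehat\tau$ extends to a diffeomorphism $\Phi$ of $X''$ such that $\omega''$ and $\Phi^*\omega''$ are joined by a path of symplectic forms that is constant near $\Sigma''$.
\end{lemma}

\begin{proof}
Take the family over the circle given by Proposition \ref{prop:monodromy}, and blow it up along a section through $q$ lying on the surfaces. This gives an admissible diffeomorphism of $(X'',\Sigma'')$ inducing the class of $\tau$. Up to isotopy, its action on the normal bundle differs from that of $\widehat\tau$ by an element of $H^1(\Sigma'';\ZZ)$.

Now blow up the constant family along a loop $x\subset\Sigma'$ based at $q$. Over $\Sigma'\times S^1$, the blowup subtracts the dual of the graph of $x$ from the Euler class of the normal bundle. So the monodromy is trivial in $\Mod(\Sigma'')$ and acts on the normal bundle by $\pm\PD[x]$. Composing with a suitable such map removes the difference. By uniqueness of tubular neighborhoods, some admissible $\Phi$ equals $\widehat\tau$ near $\Sigma''$.

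Let $\omega_s$ be a path from $\omega''$ to $\Phi^*\omega''$ as in the definition, rescaled so that the area of $\Sigma''$ is constant. The symplectic neighborhood theorem gives germs $\psi_s$ preserving $\Sigma''$, with $\psi_s^*\omega_s=\omega''$. Its proof, by Moser's method on $\Sigma''$ and then in the normal direction, depends smoothly on $s$ and gives the identity when the two forms already agree near $\Sigma''$. So $\psi_0$ and $\psi_1$ are the identity germ. Extend $\psi_s$ to an isotopy of $X''$ starting at the identity. Then $\Phi\circ\psi_1$ and the path $\psi_s^*\omega_s$ have the required properties.
\end{proof}

\subsection{Removing the surgeries}

Fix finitely many such twists $\tau_1,\dots,\tau_p$ generating $G$. Choose a tubular neighborhood $U$ of $\Sigma''$ so small that Lemma \ref{lem:extension} holds on a neighborhood of its closure for each $\tau_j$. We arrange that $U\cap E$ is the preimage of two small disks around $t=0$ and $t=1$, with normal coordinate $w=t$ and $w=t-1$ respectively.

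Relative to this trivialization, the normal bundle of $\Sigma''$ has degree $0$ on each of the two disks in the first ball, degree $3$ in the second ball, and degree $4$ in every other ball. Put $m=rN$. The $m$th power of the normal bundle thus has a section $u$ that equals $1$ over $E$ and is holomorphic with simple zeros near its zero set. For small $\varepsilon>0$,
\begin{equation}\label{eq:branch2}
B=\{w^m=\varepsilon^mu\}\subset U
\end{equation}
is a connected symplectic surface dual to $m[\Sigma'']$. Indeed, it is holomorphic near the zeros of $u$ and $C^1$-close to $\Sigma''$ elsewhere.

Let $M$ be the cyclic cover defined by $\mathcal O(N\Sigma'')$. It is of the type considered in Section \ref{sec:thecovers}. Over $X''\setminus U$ it consists of $r$ disjoint copies of $X''\setminus U$, on which we may take $\omega_M=\pi^*\omega''$. Let $C_0\subset C_\Delta$ be the preimage of the small disk around $t=0$. It is connected and has genus $(r-1)(m-2)/2$.

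\begin{proposition}\label{prop:trivial}
Twisting $M$ along any collection of disjoint curves in the interior of $C_0$ does not change its symplectic deformation class.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:twist} and \ref{lem:uniqueness}, each twisted fibration has a well defined deformation class, which depends only on its equivalence class.

Let $a_0$ be a boundary circle of $C_0$. We first claim that twisting along $a_0$ preserves the deformation class, whatever twists have already been made inside $C_0$. Twisting along $a_0$ by $\tau_j$ reglues one copy of $X''\setminus U$ along its boundary by $\widehat\tau_j^{\pm1}$. The map $\Phi^{\pm1}$ of Lemma \ref{lem:extension} on this copy, and the identity elsewhere, identify the new manifold with the old one. The path of forms in that lemma joins the two symplectic forms. The $\tau_j$ generate $G$, so the claim follows.

Now let $a$ be a simple closed curve in the interior of $C_0$, disjoint from the earlier twisting curves, and let $\gamma$ be nonseparating. It suffices to treat the twist along $a$ by $t_\gamma^{\pm1}$. Choose an embedded path from a critical value to $a$ that crosses $\partial C_0$ only once, at $a_0$. Since $G$ acts transitively on nonseparating curves, we can twist along $a_0$ by some $\varphi$ so that the vanishing cycle at the end of this path becomes $\gamma$.

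Push the critical value along the path, once around $a$, and back. This push is the difference of the Dehn twists of $C$ about $a$ and $a'$, where $a'$ is the band sum of $a$ with a small loop around the critical value. The monodromy along $a$ is trivial, and the monodromy along $a'$ is $t_\gamma^{\pm1}$. All monodromies over the pair of pants between them are powers of $t_\gamma$. So the push has the same effect on the monodromy as twisting along $a$ by $t_\gamma^{\pm1}$, and either sign is obtained by choosing its direction. Moving a critical value is an equivalence. Finally, we undo the twist along $a_0$, using the claim again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simply}]
Carry out the construction for $X_1$ and $X_2$, with the same choices inside the balls and with $U$ small enough for both. The resulting covers $M_1,M_2$ are parallel. For large $N$, Proposition \ref{prop:bordism} makes them equivalent by twists inside $C_0$. The two twisted manifolds are deformation equivalent by Lemma \ref{lem:uniqueness}. By Proposition \ref{prop:trivial}, they are deformation equivalent to $M_1$ and $M_2$ respectively.
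\end{proof}

\section{Covers and projective surfaces}\label{sec:projective}

\subsection{Holomorphic covers}

Let $X$ be projective, and let $\omega$ be a K\"ahler form representing the class of an ample divisor $L$. For large $k$, a generic pencil in $|kL|$ has all the properties required in Section \ref{sec:pencil}. We use such a pencil.

\begin{lemma}\label{lem:holomorphic}
The cover in Theorem \ref{thm:Luttinger} is symplectomorphic to the holomorphic cyclic cover branched along a smooth member of $|rNkL|$, with a K\"ahler form. The cover in Theorem \ref{thm:simply} is deformation equivalent to the holomorphic cyclic cover of the complex blowup branched along a smooth curve in the stated class.
\end{lemma}

\begin{proof}
Along the isotopy from $\omega$ to the normal form, the fibers stay symplectic and the complex structure near the base points stays tamed. So, for small $\varepsilon$, the surface \eqref{eq:branch} is symplectic throughout, and we may return to the K\"ahler form.

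If $s_0,s_1$ span the pencil, this surface has the form $s_1^m-s_0^m=\varepsilon s$. Here $s$ is a smooth section that is holomorphic and nonzero near the base points. Such sections form a connected set, which contains holomorphic sections. Along any path in this set, the surfaces are symplectic for small $\varepsilon$. This proves the first assertion, by Section \ref{sec:cyclic}.

For large $k$, the classes $2k[\omega]-2e$ and $2k[\omega]-2e-e'$ are very ample on the complex blowups. The argument just given deforms $\Sigma'$, and hence $\Sigma''$, to a smooth holomorphic curve. Suppose that the latter is defined by a section $s''$. A small holomorphic perturbation of $(s'')^m=0$ has the form \eqref{eq:branch2} to leading order. The sections $u$ allowed in \eqref{eq:branch2}, with arbitrary positions of the zeros, form a connected set. So $B$ deforms to this holomorphic curve.
\end{proof}

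\subsection{Matching the Auroux data}

Write $\chi_h=(c_1^2+c_2)/12$ and $K=-c_1$. Blowing up a ball of capacity $\epsilon$ preserves $\chi_h$, increases $c_2$ by one, increases $K\cdot[\omega]$ by $\epsilon$, and decreases $[\omega]^2$ by $\epsilon^2$. A fixed Darboux ball contains $p$ disjoint balls of capacity $\epsilon$ whenever $p\epsilon^2$ is sufficiently small.

\begin{lemma}\label{lem:matching}
Let $(X_1,\omega_1)$ and $(X_2,\omega_2)$ have rational classes and the same $\chi_h$. After rescaling $\omega_2$, they have symplectic blowups with rational classes and the same Auroux data. If $X_2$ is projective and $\omega_2$ is K\"ahler, its blowup can be taken to be K\"ahler.
\end{lemma}

\begin{proof}
We first blow up $X_2$ so that the ratio $K\cdot[\omega]/\sqrt{[\omega]^2}$ is larger for $X_2$ than for $X_1$. In general, use $p$ balls of rational capacity $\epsilon$, with $p\epsilon$ large and $p\epsilon^2$ small. In the projective case, rescale so that $[\omega_2]$ is the class of a very ample divisor $L$, and blow up the $d^2L^2$ base points of a generic pencil in $|dL|$. The blowup embeds in $X_2\times\CP^1$, so the class $L-\frac1{2d}\sum E_j$ is ample. Its square is $\frac34L^2$, and its pairing with $K$ tends to infinity with $d$. We keep the name $X_2$ for the blowup.

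Rescale $\omega_2$ by a rational number so that
\[a=K_2\cdot[\omega_2]-K_1\cdot[\omega_1]>0,\qquad b=[\omega_1]^2-[\omega_2]^2>0.\]
We can make $b$ arbitrarily small while $a$ tends to a positive limit. Choose an even integer $p=2l$ with
\begin{equation}\label{eq:ineq}
a^2/p<b<2a^2/p.
\end{equation}
For small $b$, we have $l\geq4$ and $c_2(X_1)+p\geq c_2(X_2)$. Blow up $X_2$ at $c_2(X_1)+p-c_2(X_2)$ more points, with rational sizes so small that \eqref{eq:ineq} still holds for the new $a$ and $b$.

By the four-square theorem and stereographic projection, rational points are dense on the sphere $2\sum_{j=1}^l x_j^2=b-a^2/p$. By \eqref{eq:ineq}, one of them has all $|x_j|<a/p$. The $p$ positive numbers $a/p\pm x_j$ have sum $a$, and their squares have sum $b$. Each is at most $2a/p$, and $p(2a/p)^2<4b$. So for small $b$, disjoint balls of these capacities embed in $X_1$. Blowing them up matches $c_2$, $K\cdot[\omega]$ and $[\omega]^2$. The values of $c_1^2$ then agree because those of $\chi_h$ do.
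\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
There is a projective surface with the same $\chi_h$ as $X$. Take a simply connected elliptic surface if $\chi_h\geq1$, and a ruled surface of genus $1-\chi_h$ otherwise. If $X$ is simply connected, then $\chi_h=(1+b_2^+)/2\geq1$. Apply Lemma \ref{lem:matching}, and multiply both forms by a common integer to make them integral. The first assertion follows from Theorem \ref{thm:Luttinger} and Lemma \ref{lem:holomorphic} with $r=2$. The second follows from Theorem \ref{thm:simply} and the same lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Wall}]
Perturb both symplectic forms so that their classes are rational. The two manifolds have the same $\chi_h$, so Lemma \ref{lem:matching} and Theorem \ref{thm:simply} apply.
\end{proof}

\begin{thebibliography}{ADK03}
\setlength{\itemsep}{0pt}

\bibitem[AAK26]{AAK} A. Akhmedov, D. Auroux and L. Katzarkov, Canonical symplectic forms on Horikawa surfaces, arXiv:2612.00600.

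\bibitem[AK26]{AKat} A. Akhmedov and L. Katzarkov, Diffeomorphisms between Horikawa surfaces on the Noether line, arXiv:2612.00580.

\bibitem[Aur00]{Aur00} D. Auroux, Symplectic 4-manifolds as branched coverings of $\CP^2$, Invent. Math. 139 (2000), 551--602.

\bibitem[Aur05a]{A
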